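\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.15in,top=1.1in]{geometry}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mb}{M_\bullet}

\begin{document}

\begin{center}
{\Large{\bf Upper Bounds on the Gamma Ray and Neutrino Flux from Annihilation of mAMSB Neutralinos at the Galactic Centre for Any History of Baryonic Compression}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The gamma ray and neutrino fluxes expected from neutralino annihilation at the galactic centre are usually computed for a few halo profiles and then boosted to allow for compression by baryons or by the central black hole. We bound this boost for every gravitational history of a given progenitor halo. Conservation of phase space volume limits the dark matter mass in any region, with no assumption of symmetry, equilibrium or slow evolution, and the limit is optimal among the states that this conservation law allows. Close to a black hole, an isotropic $1/r$ cusp can never yield more than $1.16$ times the mass of the Gondolo--Silk adiabatic spike. For halos which end in isotropic equilibrium we find the state of largest annihilation signal in closed form. In a galaxy with a flat rotation curve, the standard circular orbit prescription for contraction overshoots this maximum by a factor $2.07$. We also bound the mass that can annihilate in a time $T$, for any refilling of the spike and any bounded velocity dependent cross section. Its leading term is proportional to $(\sigma vT)^{2/7}$ and is less than three times the output of the adiabatic spike. The bounds are evaluated for neutralinos of the minimal anomaly mediated supersymmetry breaking (mAMSB) model, for the HESS field at the galactic centre and for the muon yield of a telescope such as ANTARES.
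\end{abstract}

\section{Introduction}

Rotation curves, gravitational lensing and the microwave background all show that most of the matter in the universe is dark. If this dark matter (DM) is made of weakly interacting massive particles, their annihilation produces gamma rays and neutrinos at a rate proportional to the square of the density. The galactic centre (GC) is then the brightest target for indirect detection. It is also the most uncertain one, because baryons dominate the gravitational field there and have rearranged the DM in a way that is not known.

The candidate considered here is the lightest neutralino of the minimal anomaly mediated supersymmetry breaking (mAMSB) model \cite{rs,glmr}. Modak and Majumdar \cite{mm} obtained two mass zones for it, near 1 TeV and 2 TeV, with $\sigma v\sim10^{-26}\,{\rm cm^3\,s^{-1}}$. They computed its gamma ray flux, its neutrino flux and the muon yield at ANTARES \cite{antares} for four halo profiles. For the NFW profile \cite{nfw} they found that the gamma ray flux reaches the HESS data \cite{hess} after a boost of about $10^3$, which they attributed to baryonic compression following Ref.~\cite{prada}. On the particle side, the cross section of a wino-like neutralino is strongly increased by the Sommerfeld effect \cite{hisano}, and the thermal wino has since been found to conflict with gamma ray data \cite{cohen,fan,safdi}. These analyses too proceed through a list of profiles. They leave open how large the astrophysical factor can be.

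Earlier works on compression follow particular histories. Blumenthal {\it et al.}~\cite{blum} treated slow spherical infall with circular orbits. Their prescription is known from numerical work to overestimate the effect, and it has been corrected empirically \cite{prada,gnedin} and by conserving the actions \cite{young,sellwood}. Hussein {\it et al.}~\cite{hussein} recently bracketed the inner halo of the Milky Way between adiabatic contraction and strong feedback, using four suites of simulations. Slow growth of a black hole was studied by Quinlan {\it et al.}~\cite{quinlan} and by Gondolo and Silk \cite{gs}, who obtained a steep spike. Sudden or off-centre growth gives less \cite{uzk}. The later depletion of the spike is under active study \cite{sharpe,herrera,karydas}, and stellar scattering can also rebuild a cusp \cite{mhb}. The adiabatic spike is the steepest profile in this literature \cite{fornasa} and serves as its optimistic benchmark. But to our knowledge it has not been shown that no other history can produce a substantially denser or brighter one.

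A second group of works uses Liouville's theorem. Tremaine and Gunn \cite{tg} bounded the largest value of the phase space density, which gives no information for a cusp, where that value is infinite. The mixing theorem of Refs.~\cite{thl,mathur} constrains all the values. Dehnen \cite{dehnen} used it to show that mergers cannot steepen a cusp. He also gave the scaling of the excess mass of a cusp in an external power law potential, from which a limit on the slope of a scale free equilibrium can be read off. That work is the closest to ours. It does not bound the annihilation signal, and its limits on cusps are for scale free equilibria.

In this work we use the mixing theorem to bound the density and the flux themselves, with explicit constants. We obtain three results.
\begin{itemize}
\item[1.] The mass in any region is bounded in terms of the local escape speed or of the local velocity dispersion, Eqs.~\ref{speed} and \ref{disp}. No symmetry or equilibrium is needed. The adiabatic spike comes within 14\% of this bound.
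\item[2.] Among all isotropic equilibria in a given potential of any shape, one explicit state has the largest annihilation rate, Eq.~\ref{ergJ}. It is the restacked state which Gardner \cite{gardner} introduced to minimise the energy of a plasma.
\item[3.] The total mass annihilated in a given time is bounded even if the spike is continually refilled, Eq.~\ref{Delta}. No annihilation plateau is assumed.
\end{itemize}
A single inequality thus covers all the halos that can descend from one progenitor. All our numbers are evaluations of closed expressions.

The paper is organised as follows. Section 2 describes the phase space constraint and evaluates it for a cusp. In section 3 we derive the bounds on the compressed halo and compare them with adiabatic models. Section 4 treats indirect detection, first for gamma rays and then for neutrinos. Section 5 contains the summary and conclusions.

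\section{Phase Space Abundance Calculation}

Let $f({\bf x},{\bf v},t)\ge0$ be the mass density in phase space of neutralinos of mass $m_\chi$, and let $\rho=\int f\,d^3v$. The evolution follows the Boltzmann equation
\begin{equation}
\frac{\partial f}{\partial t}+{\bf v}\cdot\nabla_{\bf x}f-\nabla\phi\cdot\nabla_{\bf v}f=-(\eta_{\rm ann}+\eta_{\rm cap})f\,,\qquad
\eta_{\rm ann}=\frac1{m_\chi}\int\sigma v\,f({\bf x},{\bf v}',t)\,d^3v'\,.
\label{boltz}
\end{equation}
Here $\sigma v\ge0$ may depend on $|{\bf v}-{\bf v}'|$, and $\eta_{\rm cap}\ge0$ describes any other loss, such as capture by a black hole. The potential $\phi({\bf x},t)$ is arbitrary. It may contain the self gravity of the halo, infalling or outflowing gas, a bar, individual stars and moving black holes. We make the following assumptions.
\begin{itemize}
\item[1.] The dynamics is Newtonian, and the DM has no interaction other than gravity and annihilation.
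\item[2.] The initial state $f_0$ is the smooth distribution of the progenitor, including any DM accreted later. As in the contraction calculations cited above, structure finer than $f_0$ is taken to remain mixed.
\item[3.] At any later time $f$ may be coarse grained. This means that $f(z)$, with $z=({\bf x},{\bf v})$, is replaced by $\int P(z,z')f(z')\,d^6z'$, where $P\ge0$ has unit integral in each argument.
\end{itemize}

We write $|S|$ for the volume of a set $S$. The largest mass that the progenitor holds in a phase space volume $\Gamma$ is
\begin{equation}
\cM_0(\Gamma)=\sup_{|S|\le\Gamma}\int_Sf_0\,d^6z=\int_0^\Gamma f_0^*(s)\,ds\,,
\end{equation}
where $f_0^*$ denotes the values of $f_0$ arranged in decreasing order. At all times and for every $S$,
\begin{equation}
\int_Sf\,d^6z\le\cM_0(|S|)\,.
\label{mix}
\end{equation}
This is the mixing theorem \cite{thl,dehnen}, and its proof is short. The flow of Eq.~\ref{boltz} preserves volume and $f$ does not increase along it. So the mass now in $S$ is at most the mass that an earlier set of equal volume contained. After coarse graining, the mass in $S$ is the integral of the previous $f$ against the weight $\int_SP(z,z')d^6z$. This weight lies between 0 and 1 and has integral $|S|$. The result is largest when the weight equals 1 on the highest values of $f$, so Eq.~\ref{mix} is again preserved.

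Any weight $\omega(z)\ge0$ is the integral over $\tau$ of the indicator functions of the sets $\{\omega>\tau\}$. Hence
\begin{equation}
\int\omega f\,d^6z\le\int_0^\infty\cM_0\big(|\{\omega>\tau\}|\big)\,d\tau\,.
\label{layer}
\end{equation}
To pass from masses to annihilation rates we use a classical inequality \cite{hlp}. If $a$, $b$ and $k$ are non-negative and non-increasing functions of $y>0$, then
\begin{equation}
\int_0^ya\le\int_0^yb\ \ \hbox{for all }y\quad\Longrightarrow\quad\int_0^\infty k\,a^2\,dy\le\int_0^\infty k\,b^2\,dy\,.
\label{quad}
\end{equation}
Indeed $ka$ and $kb$ are positive superpositions of indicator functions of intervals $(0,y)$, so that $\int(ka)a\le\int(ka)b=\int(kb)a\le\int(kb)b$.

We now evaluate $\cM_0$ for an isotropic cusp $\rho=Ar^{-\gamma}$ with $0<\gamma<2$. Put $\delta=2-\gamma$. The potential is $\phi=gr^\delta/\delta$ with $g=4\pi GA/(3-\gamma)$. In terms of the energy $\cE=v^2/2+\phi$, an isotropic distribution has the density, and encloses the phase space volume,
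\begin{equation}
\rho=4\sqrt2\,\pi\int_\phi^\infty f(\cE)\,(\cE-\phi)^{1/2}d\cE\,,\qquad
\Gamma(\cE)=\frac{8\sqrt2\,\pi}{3}\int(\cE-\phi)_+^{3/2}\,d^3x\,,
\label{iso}
\end{equation}
where $y_+=\max(y,0)$. With $B$ denoting the Euler beta function, the cusp has
\begin{equation}
f_0=\frac{A\,(g/\delta)^{\gamma/\delta}}{4\sqrt2\,\pi B(\frac32,\frac\gamma\delta)}\,\cE^{-\frac32-\frac\gamma\delta}\,,\qquad
\Gamma=\frac{32\sqrt2\,\pi^2}{3\delta}\,B\Big(\frac3\delta,\frac52\Big)\,\cE^{\frac32}\Big(\frac{\delta\,\cE}{g}\Big)^{\frac3\delta}.
\label{cusp}
\end{equation}
Eliminating $\cE$ gives $f_0^*(\Gamma)=\kappa K\Gamma^{\kappa-1}$, that is
\begin{equation}
\cM_0(\Gamma)=K\,\Gamma^\kappa\,,\qquad\kappa=\frac{2(3-\gamma)}{3(4-\gamma)}<\frac12\,,\qquad K=\frac{f_0\,\Gamma^{1-\kappa}}{\kappa}\,.
\label{K}
\end{equation}
For $\gamma=1$ one finds
\begin{equation}
\kappa=\frac49\,,\qquad K=\frac{16\pi}{35}\Big(\frac{945}{512\sqrt2\,\pi^2}\Big)^{4/9}Ag^{-2/3}=0.5844\,Ag^{-2/3}\,,\qquad g=2\pi GA\,.
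\label{K1}
\end{equation}
Every bound below that is written in terms of $K$ and $\kappa$ uses only the inequality $\cM_0(\Gamma)\le K\Gamma^\kappa$. It therefore applies to any progenitor obeying this inequality, whatever its shape or anisotropy.

For numerical estimates we take as progenitor the exact $1/r$ cusp which matches the centre of the NFW profile of Ref.~\cite{mm}. That profile has a scale radius of 20 kpc and a density of $0.3\,{\rm GeV\,cm^{-3}}$ at $R_\odot=8$ kpc. In units of $M_\odot$, pc and km/s,
\begin{equation}
A=123.9\,,\qquad g=3.348\,,\qquad K=32.35\,.
\label{num}
\end{equation}
Since $K\propto A^{1/3}$, the results depend weakly on this normalisation. We take $\Mb=4.3\times10^6M_\odot$ for the central black hole.

\section{Halo Compression}

\subsection{Halos of Arbitrary Shape}

Consider any region $\cD$ of space at any instant, and let $M_\cD$ be the DM mass in it. Suppose first that the speeds at ${\bf x}$ do not exceed $v_{\max}({\bf x})$, as is the case for bound particles. They then occupy a velocity volume of at most $V=\frac{4\pi}3v_{\max}^3$, and Eq.~\ref{mix} gives
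\begin{equation}
M_\cD\le\cM_0\Big(\int_\cD V\,d^3x\Big)\le K\Big(\frac{4\pi}3\int_\cD v_{\max}^3\,d^3x\Big)^\kappa .
\label{speed}
\end{equation}
Let $\Gamma_r$ be the integral of $V$ over the ball of radius $r$. The distribution equal to $f_0^*(\Gamma_r)$ for $v<v_{\max}$, and zero otherwise, is a rearrangement of $f_0$. It gives equality in the first inequality for all these balls at once. So the bound cannot be lowered by Eq.~\ref{mix} alone.

Away from the black hole, the velocity dispersion is much smaller than the escape speed and gives a better bound. Suppose that the mean of $|{\bf v}-\bar{\bf v}({\bf x})|^2$ at ${\bf x}$ is at most $w({\bf x})^2$, where $\bar{\bf v}$ is the local mean velocity. In Eq.~\ref{layer} we choose
\[
\omega=\Big(1-\frac{|{\bf v}-\bar{\bf v}|^2}{v_1^2}\Big)_+\ \ \hbox{for }{\bf x}\in\cD\,,\qquad v_1^2=\frac{3\kappa+2}{3\kappa}\,w^2\,,
\]
and $\omega=0$ elsewhere. The left hand side is at least $\int_\cD\rho\,(1-w^2/v_1^2)\,d^3x=2M_\cD/(3\kappa+2)$. The set $\{\omega>\tau\}$ has volume $(1-\tau)^{3/2}\frac{4\pi}3\int_\cD v_1^3\,d^3x$, and $\int_0^1(1-\tau)^{3\kappa/2}d\tau=2/(3\kappa+2)$. The common factor cancels and we obtain
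\begin{equation}
M_\cD\le K\bigg[\frac{4\pi}3\Big(\frac{3\kappa+2}{3\kappa}\Big)^{3/2}\int_\cD w^3\,d^3x\bigg]^\kappa .
\label{disp}
\end{equation}
For constant $w$, equality holds for $f=f_0^*(\frac{4\pi}3|\cD|v^3)$ with $v<v_1$, whose mean square speed is exactly $w^2$.

Near the black hole we may take $v_{\max}^2=u^2+2G\Mb/r$, where $u$ is the largest escape speed due to the rest of the galaxy. For $r'\le r$ we have $v_{\max}^2(r')\le(2G\Mb/r')(1+u^2r/2G\Mb)$. Eq.~\ref{speed} then becomes
\begin{equation}
M(<r)\le K\Big[\frac{32\pi^2}9\,(2G\Mb r)^{3/2}\Big]^\kappa\Big(1+\frac{u^2r}{2G\Mb}\Big)^{3\kappa/2}.
\label{spike}
\end{equation}
The last factor tends to 1 at small $r$. It is absent if only particles bound to the hole are counted, as in Ref.~\cite{gs}. The mean density is thus bounded by a multiple of $r^{-\gamma_{\rm sp}}$ with
\[
\gamma_{\rm sp}=3-\frac{3\kappa}2=\frac{9-2\gamma}{4-\gamma}\,,
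\]
which is the slope of the adiabatic spike. For $\gamma=1$ the bound is $M(<r)\le4.51\,A\,(G\Mb r/g)^{2/3}$.

The normalisations can be compared as well. Outside the capture region, the spike of Ref.~\cite{gs} is
\[
\rho_{\rm GS}=A\,R_{\rm sp}^{\gamma_{\rm sp}-\gamma}\,r^{-\gamma_{\rm sp}}\,,\qquad R_{\rm sp}=\alpha_\gamma\,(\Mb/A)^{1/(3-\gamma)}\,,
\]
with tabulated coefficients $\alpha_\gamma$ which rest on an approximate radial action. Both this spike and Eq.~\ref{spike} have the form
\begin{equation}
M(<r)=C_\gamma\,A\,(\Mb r/A)^{3\kappa/2}.
\label{Cg}
\end{equation}
The coefficients are given in Table \ref{tab1}. In all three cases no history can exceed the adiabatic spike by more than about a sixth. Since adiabatic growth is itself a possible history, the largest attainable mass is determined to this accuracy.

\begin{table}[h]
\begin{center}
\begin{tabular}{cccccc}
\hline
$\gamma$&$\alpha_\gamma$ \cite{gs}&adiabatic&isotropic bound&general bound&general/adiabatic\\
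\hline
0.6&0.142&0.652&0.673&0.760&1.17\\
1.0&0.122&1.141&1.176&1.324&1.16\\
1.4&0.0818&1.736&1.796&2.014&1.16\\
\hline
\end{tabular}
\caption{\label{tab1}\textit{The coefficient $C_\gamma$ of Eq.~\ref{Cg} for the adiabatic spike, for the isotropic bound of Eq.~\ref{kep} and for the general bound of Eq.~\ref{spike}.}}
\end{center}
\end{table}

On larger scales we use Eq.~\ref{disp} with $w^2=w_0^2+2G\Mb/r$. The average of $r'^{-3/2}$ over a ball of radius $r$ is $2r^{-3/2}$. By the triangle inequality for the $L^{3/2}$ norm, the average of $w^3$ is therefore at most $(w_0^2+2^{5/3}G\Mb/r)^{3/2}$. For $\gamma=1$ this gives
\begin{equation}
M(<r)\le3.845\,A\,\Big(\frac{w_0^2+2^{5/3}G\Mb/r}{g}\Big)^{2/3}r^{4/3}.
\label{Mdisp}
\end{equation}

\subsection{Halos in Isotropic Equilibrium}

Now let the final potential $\phi({\bf x})$ be static, of any shape, and let the final distribution be a function $f(\cE)\ge0$ of the energy. This function need not be monotonic, and the preceding history is still arbitrary. The volume $\Gamma(\cE)$ of Eq.~\ref{iso} is taken to grow continuously from zero to infinity over the bound energies, as it does for an isolated galaxy. The restacked distribution \cite{gardner} is
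\begin{equation}
f_G(\cE)=f_0^*\big(\Gamma(\cE)\big)\,,
\end{equation}
and we call its density $\rho_G$. It is a rearrangement of $f_0$, and it gives equality in Eq.~\ref{mix} on every set $\{\cE<\cE_1\}$.

The mass inside an equipotential $\phi=\phi_1$ is $\int f(\cE)\,p(\cE)\,d^6z$, where $p(\cE)$ is the fraction of the energy surface lying inside it. We have $p=1$ for $\cE\le\phi_1$. For $\cE>\phi_1$,
\begin{equation}
\frac{1-p}{p}=\frac{\displaystyle\int_{\phi\ge\phi_1}\Big(1-\frac{\phi-\phi_1}{\cE-\phi_1}\Big)_+^{1/2}d^3x}{\displaystyle\int_{\phi<\phi_1}\Big(1+\frac{\phi_1-\phi}{\cE-\phi_1}\Big)^{1/2}d^3x}\,.
\end{equation}
The numerator increases with $\cE$ and the denominator decreases, so $p$ is non-increasing. The sets $\{p>\tau\}$ are therefore of the form $\{\cE<\cE_1\}$, and Eq.~\ref{layer} with $\omega=p$ is an equality for $f_G$. Thus $f_G$ has the largest mass inside every equipotential.

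By Eq.~\ref{iso}, both $\rho$ and $\rho_G$ are non-increasing functions of $\phi$. We may then apply Eq.~\ref{quad}, with $y$ the volume inside an equipotential. For every non-increasing weight $k(\phi)\ge0$,
\begin{equation}
\int k\,\rho^2\,d^3x\le\int k\,\rho_G^2\,d^3x\,.
\label{ergJ}
\end{equation}
The same state therefore maximises the annihilation rate inside all equipotentials simultaneously.

Two potentials can be worked out exactly, with $f_G=\kappa K\Gamma^{\kappa-1}$. For a point mass, $\Gamma=\frac{2\sqrt2\pi^3}3(G\Mb)^3|\cE|^{-3/2}$, and Eq.~\ref{iso} gives
\begin{equation}
\rho_G=4\sqrt2\,\pi\,\kappa K\Big[\frac{2\sqrt2\,\pi^3}3(G\Mb)^3\Big]^{\kappa-1}B\Big(\frac32,\frac{5-3\kappa}2\Big)\Big(\frac{G\Mb}r\Big)^{\gamma_{\rm sp}}.
\label{kep}
\end{equation}
The enclosed mass is that of Eq.~\ref{spike} at $u=0$, multiplied by $\frac{16}\pi(\frac{3\pi}{32})^\kappa B(\frac32,\frac{5-3\kappa}2)$. It is only 3\% above the adiabatic spike (Table \ref{tab1}).

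For a flat rotation curve, $\phi=v_0^2\ln r$, we have $\Gamma=\frac{8\sqrt2\,\pi^{5/2}}{9\sqrt3}\,v_0^3\,e^{3\cE/v_0^2}$. Then $f_G$ is a Maxwellian with one dimensional variance $v_0^2/[3(1-\kappa)]$, and
\begin{equation}
\rho_G=\kappa K\Big[\frac{2\pi v_0^2}{3(1-\kappa)}\Big]^{3/2}\Big[\frac{8\sqrt2\,\pi^{5/2}}{9\sqrt3}\,v_0^3r^3\Big]^{\kappa-1}.
\end{equation}
For $\gamma=1$ this is
\begin{equation}
\rho_G=0.4633\,A\,(v_0^2/g)^{2/3}\,r^{-5/3}.
\label{flat}
\end{equation}

These results can be compared with the prescription of Ref.~\cite{blum}, which conserves $r$ times the total enclosed mass. A shell starting at $r_i$ ends where $r^2v_c^2(r)=gr_i^3$, with $v_c$ the final circular speed. Hence $M(<r)=2\pi A(r^2v_c^2/g)^{2/3}$. For a flat rotation curve the density is Eq.~\ref{flat} with the coefficient $2/3$. This is too large by a factor $1.44$, and the annihilation rate is too large by a factor $2.07$. For a point mass the coefficient $2\pi$ exceeds even the general limit $4.51$.

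Anisotropy of the final state does not easily remove the conflict. For an $r^{-5/3}$ profile with constant anisotropy parameter $\beta$ in a flat rotation curve, the Jeans equation gives $w^2=v_0^2(3-2\beta)/(\frac53-2\beta)$. The prescription then violates Eq.~\ref{Mdisp} for all $\beta<0.22$. In these cases it describes a halo which no history can produce from the isotropic cusp.

The real rotation curve is neither of these two, but an upper envelope is enough. Let the potential be spherical, with
\begin{equation}
v_c^2(r)\le v_0^2+G\Mb/r\quad\hbox{for all }r\,.
\label{env}
\end{equation}
Fix a radius $R$, set $\phi(R)=0$ and $\mu=G\Mb/R$, and compare $\phi$ with $\bar\phi=(v_0^2+2\mu)\ln(r/R)$. Split $\Gamma(\cE)$ into the parts $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$ with $r<R$ and $r>R$, and do the same for $\bar\phi$. We claim that for $\cE\ge0$,
\begin{equation}
\bar\Gamma_{\rm out}(\cE)\le\Gamma_{\rm out}(\cE)\,,\qquad\bar\Gamma_{\rm in}(\cE)\ge\Gamma_{\rm in}(\cE)\,.
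\label{inout}
\end{equation}

The first inequality holds because $\phi\le\bar\phi$ outside $R$. For the second, put $X=\ln(R/r)$ and $Y=R/r-1$, and let angular brackets denote an average over the ball $r<R$. By Eq.~\ref{env}, $\cE-\phi\le a$, where $a=\cE+v_0^2X+\mu Y$. Convexity of the power $3/2$ gives
\[
\big\langle a^{3/2}\big\rangle-\big\langle(\cE-\bar\phi)^{3/2}\big\rangle\le\tfrac32\,\mu\,\big\langle q\,Y^{1/2}(Y-2X)\big\rangle\,,\qquad q=(a/Y)^{1/2}.
\]
The function $q$ decreases with $X$, while $Y-2X$ changes sign once, from negative to positive, at some $X_0>0$. Replacing $q$ by $q(X_0)$ can therefore only increase the right hand side. The remaining averages are a beta integral and its derivative,
\[
\langle Y^{3/2}\rangle=\frac{3\pi}{16}\,,\qquad\langle XY^{1/2}\rangle=\frac{3\pi}{16}\Big(2\ln2-\frac56\Big).
\]
Since $2\ln2-\frac56=0.553>\frac12$, the right hand side is not positive. This proves Eq.~\ref{inout}.

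Now take energies $\cE$ and $\bar\cE$ which enclose the same total volume in the two potentials. There are three cases.
\begin{itemize}
\item If $\bar\cE\le0$, all of the barred volume lies inside $R$.
\item If $\bar\cE>0$ and $\bar\cE\ge\cE$, then $\bar\Gamma_{\rm in}(\bar\cE)\ge\Gamma_{\rm in}(\bar\cE)\ge\Gamma_{\rm in}(\cE)$.
\item If $0<\bar\cE<\cE$, then $\bar\Gamma_{\rm out}(\bar\cE)\le\Gamma_{\rm out}(\bar\cE)\le\Gamma_{\rm out}(\cE)$.
\end{itemize}
In each case $\bar\phi$ places at least as much of the volume inside $R$. The restacked distributions of the two potentials are the same positive superposition of such uniformly filled volumes, so $\bar\phi$ also has the larger mass inside $R$. With Eq.~\ref{flat}, every isotropic equilibrium obeying Eq.~\ref{env} and descending from the $1/r$ cusp satisfies
\begin{equation}
M(<r)\le4.367\,A\,\Big(\frac{v_0^2+2G\Mb/r}{g}\Big)^{2/3}r^{4/3}.
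\label{Merg}
\end{equation}

\section{Indirect Detection}

For a self-conjugate particle with constant $\sigma v$, the flux of a species $i$ from a cone of half angle $\theta$ about the GC is
\begin{equation}
\frac{d\Phi_i}{dE}=\cF\,\frac{dN_i}{dE}\,,\qquad\cF=\frac{\sigma v}{8\pi m_\chi^2}\,J\,,\qquad J=\int_{\rm cone}d\Omega\int_0^\infty\rho^2\,d\ell\,.
\label{flux}
\end{equation}
Here $dN_i/dE$ is the spectrum of one annihilation and $\ell$ is the distance along the line of sight. If $\sigma v$ depends on velocity, Eq.~\ref{flux} with its largest value is an upper bound on $\cF$. We define $\lambda$ as the largest value of $\sigma v/m_\chi$ over the speeds that occur.

The integral of $\rho_G^2$ in Eq.~\ref{flat} diverges at the centre, where the annihilation itself must limit the signal. We therefore derive two bounds. The first is on the instantaneous emission from outside a radius $r_1$. The second is on the time averaged emission from the whole central region.

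For the first, let the halo be spherical with a non-increasing density. This is automatic for an isotropic equilibrium in a spherical potential. By Eq.~\ref{Merg} or Eq.~\ref{Mdisp}, $M(<r)\le3\pi\cN r^{4/3}$ for $r\ge r_1$, where respectively
\begin{equation}
\cN=0.4633\,A\Big(\frac{v_0^2+2G\Mb/r_1}g\Big)^{2/3}\quad\hbox{or}\quad\cN=0.4080\,A\Big(\frac{w_0^2+2^{5/3}G\Mb/r_1}g\Big)^{2/3}.
\label{N}
\end{equation}
A line of sight at angle $\psi$ has impact parameter $b'=R_\odot\sin\psi$, and $d\Omega=2\pi b'db'/(R_\odot^2\cos\psi)$. Extending each line in both directions, we get
\[
J\le\frac1{R_\odot^2\cos\theta}\int k\,\rho^2\,d^3x\,,\qquad k=1-\Big(1-\frac{b^2}{r^2}\Big)_+^{1/2},\qquad b=R_\odot\sin\theta\,.
\]
The weight $k$ is the fraction of the sphere of radius $r$ inside the cylinder of radius $b$, and it is non-increasing.

Replace $\rho$ by the constant $\rho(r_1)$ inside $r_1$. The enclosed mass of this profile is nowhere larger than that of the profile equal to $\frac94\cN r_1^{-5/3}$ inside $r_1$ and to $\cN r^{-5/3}$ outside. So Eq.~\ref{quad} applies. The square of the latter profile has integral $\frac{75\pi}4\cN^2r_1^{-1/3}$ over all space. For $r_1\le b$, the part outside the cylinder is $6\pi B(\frac12,\frac76)\,\cN^2b^{-1/3}$. The contribution to $J$ from $r>r_1$ therefore obeys
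\begin{equation}
J_{\rm out}\le\frac{\cN^2}{R_\odot^2\cos\theta}\Big[\frac{75\pi}4\,r_1^{-1/3}-6\pi B\Big(\frac12,\frac76\Big)\,b^{-1/3}\Big]\,,\qquad B\Big(\frac12,\frac76\Big)=1.8215\,.
\label{Jout}
\end{equation}

For the second bound we assume no symmetry and no equilibrium. Let $\Delta$ be the mass annihilated during any interval of length $T$, in a region $\cD$ around the black hole. We suppose that throughout this interval the particles in $\cD$ have $v^2\le u^2+2G\Mb/r$, and that there are none inside the capture radius $r_{\rm in}=4G\Mb/c^2$ \cite{sfw}. The potential may vary in any way, and may keep bringing fresh DM to the centre.

Choose a level $f_c>0$ and write $f=f_<+f_>$, with $f_<=\min(f,f_c)$. Define
\begin{equation}
H=\int h(f)\,d^6z\,,\qquad h(f)=\int_{f_c}^\infty(f-y)_+\,\frac{f_c\,dy}{y^2}\,.
\end{equation}
The function $h$ is convex and non-decreasing, with $h(0)=0$ and $fh'(f)=f_>$. The quantity $H\ge0$ is the relative entropy of $f_<$ with respect to $f$. Relative entropies are used in a similar way in the analysis of mirror descent \cite{beck}. The gravitational flow conserves $H$, while capture and coarse graining cannot increase it.

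Introduce the symmetric form
\[
Q(f_1,f_2)=\frac1{m_\chi}\int_\cD d^3x\int d^3v\,d^3v'\,\sigma v\,f_1({\bf x},{\bf v})\,f_2({\bf x},{\bf v}')\,.
\]
Eq.~\ref{boltz} gives $\dot\Delta=Q(f,f)$ and $\dot H\le-Q(f,f_>)$. The cross terms cancel in the combination
\begin{equation}
\dot\Delta+2\dot H\le Q(f_<,f_<)-Q(f_>,f_>)\le\lambda\int_\cD\rho_<^2\,d^3x\,,\qquad\rho_<=\int f_<\,d^3v\,.
\label{key}
\end{equation}
Thus the densest part of phase space can contribute only a finite total, set by the initial value of $H$.

It remains to estimate the two terms. We write $f_c=K\Gamma^{\kappa-1}$, with $\Gamma>0$ a free parameter. By Eq.~\ref{mix},
\[
\int(f-y)_+\,d^6z\le\max_s\,(Ks^\kappa-ys)=(1-\kappa)K\,(\kappa K/y)^{\kappa/(1-\kappa)}.
\]
Integrating over $y$, we find that at any time
\begin{equation}
H\le(1-\kappa)^2\,\kappa^{\kappa/(1-\kappa)}K\Gamma^\kappa .
\label{H}
\end{equation}

For the integral of $\rho_<^2$ we divide $\cD$ at $r_u=2G\Mb/u^2$. Inside this radius we use $\rho_<\le f_cV$. The contribution is at most $f_c^2W$, where
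\begin{equation}
\int_{r_{\rm in}<r<r_u}V^2\,d^3x\le W\equiv\frac{64\pi^3}9\,(2G\Mb)^3\Big[\ln\frac{c^2}{2u^2}+\frac{29}6\Big].
\label{W}
\end{equation}
Outside it $V\le V_1=2^{3/2}\frac{4\pi}3u^3$, and the Schwarz inequality gives $\rho_<^2\le V_1\int f_<^2\,d^3v$. The mass of $f_<$ in a phase space volume $s$ is at most $\min(f_cs,Ks^\kappa)$. This is the integral of the non-increasing function equal to $f_c$ for $s<\Gamma$ and to $\kappa Ks^{\kappa-1}$ for $s>\Gamma$. Eq.~\ref{quad} then gives
\begin{equation}
\int f_<^2\,d^6z\le f_c^2\,\Gamma+\frac{\kappa^2K^2\Gamma^{2\kappa-1}}{1-2\kappa}=\frac{(1-\kappa)^2}{1-2\kappa}\,f_c^2\,\Gamma\,.
\end{equation}
We now integrate Eq.~\ref{key} over time and drop the final value of $H$. For every $\Gamma>0$,
\begin{equation}
\Delta\le2(1-\kappa)^2\kappa^{\kappa/(1-\kappa)}K\Gamma^\kappa+\lambda TK^2\Gamma^{2\kappa-2}\Big[W+\frac{(1-\kappa)^2}{1-2\kappa}V_1\Gamma\Big].
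\label{Delta}
\end{equation}

For $\kappa=4/9$ the first coefficient is $0.3227$. The terms without $V_1$ are minimised at $\Gamma_*=(7.748\,\lambda TKW)^{9/14}$, and with this choice
\begin{equation}
\Delta\le0.811\,K^{9/7}(\lambda TW)^{2/7}(1+\epsilon)\,,\qquad\epsilon=\frac{50}{63}\,\frac{V_1\Gamma_*}W\,.
\label{Delta1}
\end{equation}
Each annihilation removes a mass $2m_\chi$. If $\cD$ is small compared with $R_\odot$, the average of $\cF$ over the interval is
\begin{equation}
\bar\cF=\frac{\Delta}{8\pi m_\chi TR_\odot^2}\,.
\label{Fbar}
\end{equation}
This also bounds the present flux, provided that the source is not brighter now than its own average.

\subsection{Gamma Ray Flux Results}

We evaluate Eq.~\ref{Jout} with $r_1=3$ pc, roughly the radius of influence of the black hole. As inputs we adopt $v_0=240$ km/s for the envelope of the rotation curve, or $w_0=300$ km/s for that of the three dimensional dispersion. The solid angle $10^{-5}$ sr used for HESS in Ref.~\cite{mm} corresponds to $b=14.3$ pc. In this cone the uncompressed cusp has $J=2\pi^2A^2b/R_\odot^2=3.0\times10^{20}\,{\rm GeV^2cm^{-5}}$. The bounds are shown in Table \ref{tab2}.

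\begin{table}[h]
\begin{center}
\begin{tabular}{lccc}
\hline
final state&$J_{\rm out}$ ($10^{-5}$ sr)&boost ($10^{-5}$ sr)&$J_{\rm out}$ ($\theta=1^\circ$)\\
\hline
isotropic, $v_0=240$ km/s&$3.5\times10^{24}$&$1.2\times10^4$&$4.5\times10^{24}$\\
any orbits, $w_0=300$ km/s&$5.0\times10^{24}$&$1.7\times10^4$&$6.4\times10^{24}$\\
\hline
\end{tabular}
\caption{\label{tab2}\textit{Upper bounds on the emission from outside 3 pc, for any history of the cusp of Eq.~\ref{num}. $J$ is in ${\rm GeV^2cm^{-5}}$.}}
\end{center}
\end{table}

The boost of $10^3$ used in Ref.~\cite{mm} is therefore not excluded by phase space conservation. However, under these conditions no baryonic process can raise the emission from outside 3 pc by more than about $2\times10^4$. In a model galaxy with $v_0=120$ km/s, which is closer to the circular speed in the inner tens of parsecs, the limit for isotropic halos falls to $3.2\times10^3$. A boost of $10^3$ is then already about a third of the maximum.

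For the total emission we take $u=1000$ km/s and $T=10^{10}$ yr. In the units of Eq.~\ref{num} this gives $W=1.73\times10^{17}$ and $V_1=1.18\times10^{10}$. Table \ref{tab3} shows the results for the two mass zones of Ref.~\cite{mm}, which we use only as benchmarks. A third row has a hundredfold larger cross section, to illustrate a Sommerfeld enhancement.

For comparison, Ref.~\cite{gs} models annihilation by the profile $\rho_{\rm GS}\rho_c/(\rho_{\rm GS}+\rho_c)$, with $\rho_c=1/(\lambda T)$. The mass annihilated in that model is
\begin{equation}
\Delta_{\rm GS}=\int\frac{\rho_{\rm GS}^2}{\rho_{\rm GS}+\rho_c}\,d^3x=\frac{12\pi^2}{7\sin(2\pi/7)}\,\rho_c\,r_c^3\,,\qquad\rho_{\rm GS}(r_c)=\rho_c\,.
\end{equation}
It scales as $K^{9/7}\Mb^{6/7}(\lambda T)^{2/7}$, exactly as the leading term of Eq.~\ref{Delta1}. That term equals $2.7\,\Delta_{\rm GS}$. Even an ideal mechanism for refilling the spike can thus increase its output only by a modest factor. We do not claim that the constant in Eq.~\ref{Delta1} is optimal.

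\begin{table}[h]
\begin{center}
\begin{tabular}{cccccc}
\hline
$m_\chi$ (TeV)&$\sigma v$ (${\rm cm^3s^{-1}}$)&$\epsilon$&$\Delta$ ($M_\odot$)&$\Delta/\Delta_{\rm GS}$&$\bar\cF$ (${\rm cm^{-2}s^{-1}}$)\\
\hline
1&$10^{-26}$&0.10&$9.6\times10^3$&2.9&$2.2\times10^{-6}$\\
2&$10^{-26}$&0.06&$7.6\times10^3$&2.8&$8.8\times10^{-7}$\\
2&$10^{-24}$&1.18&$5.8\times10^4$&5.8&$6.7\times10^{-6}$\\
\hline
\end{tabular}
\caption{\label{tab3}\textit{Upper bounds on the annihilated mass and on the mean flux factor over $10^{10}$ yr, from Eqs.~\ref{Delta1} and \ref{Fbar}.}}
\end{center}
\end{table}

The gamma ray spectrum is bounded by $\bar\cF\,dN_\gamma/dE$. The first two rows correspond to boosts of $(2$--$3)\times10^7$, far above the HESS flux. These bounds therefore exclude no mAMSB parameter point by themselves. They state how far the signal can be raised by any choice of galactic history.

\subsection{Neutrino Flux Results}

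The same bounds on $\cF$ apply to neutrinos. Oscillations are averaged over the distance to the GC, so the muon neutrino flux at the earth is
\begin{equation}
\frac{d\Phi_{\nu_\mu}}{dE}=\cF\sum_\alpha P_{\alpha\mu}\frac{dN_{\nu_\alpha}}{dE}\,,\qquad P_{\alpha\mu}=\sum_i|U_{\alpha i}|^2|U_{\mu i}|^2\,,
\end{equation}
where $U$ is the mixing matrix and antineutrinos are included. The angles of Ref.~\cite{mm} are $\theta_{12}=34.0^\circ$, $\theta_{23}=46.1^\circ$ and $\theta_{13}=9.2^\circ$, with no CP phase. They give $P_{\alpha\mu}=0.25$, $0.38$ and $0.37$ for $\alpha=e,\mu,\tau$.

The dependence on the annihilation channel can also be removed. Let $A_{\rm eff}(E)$ be an upper envelope of the effective area of the telescope for $\nu_\mu$ and $\bar\nu_\mu$, chosen so that $A_{\rm eff}(E)/E$ is non-decreasing for $E\le m_\chi$. In an annihilation at rest each neutrino has $E\le m_\chi$, and together they carry at most $2m_\chi$. Hence
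\[
\sum_\alpha\int A_{\rm eff}\,\frac{dN_{\nu_\alpha}}{dE}\,dE\le\frac{A_{\rm eff}(m_\chi)}{m_\chi}\sum_\alpha\int E\,\frac{dN_{\nu_\alpha}}{dE}\,dE\le2A_{\rm eff}(m_\chi)\,.
\]
The expected number of muon events from this flux in a live time $t$ obeys
\begin{equation}
N_\mu\le0.76\,A_{\rm eff}(m_\chi)\,t\,\cF\,.
\label{Nmu}
\end{equation}
Table \ref{tab4} gives this bound for a five year run. The entries refer to $A_{\rm eff}(m_\chi)=10^{-2}\,{\rm m^2}$ and scale linearly with it, so they can be applied to ANTARES or to any larger telescope. They replace the separate yields for four profiles in Ref.~\cite{mm} by one limit for all descendants of the cusp and all annihilation channels.

\begin{table}[h]
\begin{center}
\begin{tabular}{cccc}
\hline
$m_\chi$ (TeV)&$\sigma v$ (${\rm cm^3s^{-1}}$)&outside 3 pc, $\theta=1^\circ$&total, time averaged\\
\hline
1&$10^{-26}$&30&$2.6\times10^4$\\
2&$10^{-26}$&7.6&$1.1\times10^4$\\
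2&$10^{-24}$&$7.6\times10^2$&$8.1\times10^4$\\
\hline
\end{tabular}
\caption{\label{tab4}\textit{Upper bounds on the number of muon events in five years, from Eq.~\ref{Nmu}. The third column uses the second row of Table \ref{tab2}, and the fourth column uses Table \ref{tab3}.}}
\end{center}
\end{table}

\section{Summary and Conclusion}

We have bounded the gamma ray and neutrino signals of neutralino annihilation at the galactic centre over all gravitational histories of a given progenitor halo. The progenitor enters only through the largest mass that it holds in a given phase space volume.

The mass in any region is limited by Eqs.~\ref{speed} and \ref{disp}, for halos of any shape and out of equilibrium. Near a black hole these limits show that the adiabatic spike has the steepest possible slope, and that for a $1/r$ cusp its mass cannot be exceeded by more than 16\%. Among isotropic equilibria the restacked state gives the largest annihilation rate. It lies a factor of about two below the rate predicted by the circular orbit prescription for a flat rotation curve.

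For the benchmark cusp and velocity envelopes, the boost in the HESS cone from outside 3 pc is at most about $2\times10^4$. When the central region is included, the annihilated mass obeys Eq.~\ref{Delta} however the spike is refilled. For $\sigma v=10^{-26}\,{\rm cm^3s^{-1}}$ in the two mAMSB mass zones, it is less than three times that of the adiabatic spike. Eq.~\ref{Nmu} converts both limits into bounds on the muon yield.

The results use no property of the neutralino other than its mass and cross section, so they hold for any collisionless self-conjugate candidate. They do not cover dark matter that scatters off itself or dissipates energy, since its phase space density can grow. Subhalos count only to the extent that they are included in $f_0$, and a steeper or clumpy progenitor requires its own function $\cM_0$. Whether any realistic history reaches the small interval between the adiabatic spike and the general bound remains open.

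\end{document}
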